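\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal root clusters of quasipolynomials, rational interpolation of the exponential, and critical lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A root of maximal multiplicity uses up every free coefficient of a single-delay quasipolynomial, and this constrains all the other roots. We apply this principle to two open problems of approximation theory. The first is the convergence of rational interpolants of $e^z$ when the nodes grow linearly with the degree. We prove that the interpolants of type $(n,n)$ converge geometrically for arbitrary complex nodes of modulus at most $(3-2\sqrt2)n$. Earlier results needed growth $O(n^{1-\alpha})$ with $\alpha>0$, and the linear order cannot be improved. The second is a conjecture of Carnicer, Mainar, and Pe\~na. We prove that the critical length of the space spanned by $t^k\cos t$ and $t^k\sin t$, $0\le k\le n$, is the first positive zero of the Bessel function $J_{n+1/2}$, for every $n$.
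\end{abstract}

\noindent\textbf{Notation.} We write $\mathbb N=\{0,1,\dots\}$, $\mathbb D_r=\{z\in\mathbb C: |z|<r\}$, and $\overline{\mathbb D}_r$ for the closed disc. The space of polynomials of degree at most $k$ is $\mathcal P_k$. Zeros and interpolation nodes are always counted with multiplicity. The first positive zero of $J_\nu$ is $j_\nu$.

\section{Introduction}

This paper concerns the roots of the quasipolynomial
\begin{equation}\label{Delta}
\Delta(s)=P(s)+Q(s)e^{-\tau s},\qquad P\in\mathcal P_m,\quad Q\in\mathcal P_n,\quad \tau>0.
\end{equation}
Up to a common factor, it has $D=m+n+1$ free coefficients, so one can prescribe $D$ roots. We ask how far from these the next root must be.

Mazanti, Boussaada, and Niculescu \cite{MBN} studied retarded equations whose $D$ prescribed roots coincide. They factorized $\Delta$ as a power of $s-s_0$ times the Laplace transform of a polynomial kernel. This transform is a Kummer function, and a theorem of Wynn \cite{Wynn} on its zeros shows that the multiple root is dominant. Their idea, that exhausting the coefficients leaves a cofactor whose zeros can be located, is the starting point here. We use it on two problems that do not involve stability.

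The first problem is rational interpolation of the exponential. Prescribing $D$ roots of $Q(z)e^z-P(z)$ is the linearized way of asking that $P/Q$ interpolate $e^z$ at $D$ nodes. Coinciding nodes give the Pad\'e approximants, which converge locally uniformly. Baratchart, Saff, and Wielonsky \cite{BSW} proved convergence for bounded real nodes. Wielonsky \cite{Wie} treated complex nodes of logarithmic growth in the diagonal case $m=n$. Claeys and Wielonsky \cite{CW} reached nodes of modulus $O(n^{1-\alpha})$, $\alpha>0$, by Riemann--Hilbert analysis. They also noted that convergence can fail for nodes of modulus at most $cn$ when $c\ge2\pi$, and they explored linear growth numerically. To our knowledge, it has remained undecided whether convergence holds for some $c>0$.

One related result should be mentioned. The determinant of the interpolation problem is a Harish-Chandra--Itzykson--Zuber integral. The large-$N$ analysis of Novak \cite{Novak} implies that it does not vanish in a linear regime, with an unspecified constant. The approach below is independent of \cite{Novak}, is explicit in every degree, and also locates the poles of the interpolant.

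The second problem comes from computer-aided design. The \emph{critical length} of an $N$-dimensional translation-invariant function space is the supremum of the lengths of the intervals on which no nonzero element has $N$ zeros. On shorter intervals, every Hermite interpolation problem is uniquely solvable \cite{CMP04}. Carnicer, Mainar, and Pe\~na computed it for the cycloidal spaces \cite{CMP17}. In \cite{CMP23} they considered
\[
\mathcal U_n=\operatorname{span}\{t^k\cos t,\ t^k\sin t: 0\le k\le n\}.
\]
They bounded its critical length from above by $j_{n+1/2}$ and conjectured equality. The conjecture says that $n+1$ Hankel determinants have no zero in $(0,j_{n+1/2})$. The furthest progress that we know of, due to Kounchev and Render \cite{KR}, reaches the $3\times3$ determinant. The largest determinant is equivalent to the one governing the kissing polynomials of \cite{CDHI}.

We solve both problems. Theorem~\ref{ThmCluster} shows that $D$ roots in a disc of radius proportional to $D$ are isolated from all other roots and from the zeros of $P$ and $Q$. Theorem~\ref{ThmInterp} deduces convergence for linearly growing nodes. Theorem~\ref{ThmLength} proves the conjecture of Carnicer, Mainar, and Pe\~na.

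For the first problem, we start from the root of maximal multiplicity and spread it continuously into the given nodes. A Wronskian of degree $D-1$ has all its zeros tied to the cluster. Equilibrium equations of Stieltjes type \cite[\S6.7]{Szego} then keep the zeros of $P$ away, and a Rolle-type estimate keeps further roots away. For the second problem, we show that the critical length is attained by the element of $\mathcal U_n$ with a zero of maximal multiplicity, which is again a Kummer function. The tools are integration by parts for semiclassical functionals \cite{Magnus} and a quasi-exactly solvable operator \cite{Turbiner}.

Section~\ref{SecPrelim} collects preliminary material. The results are stated in Section~\ref{SecMain} and proved in Section~\ref{SecProof}. Section~\ref{SecFurther} discusses sharpness, and Section~\ref{SecExamples} gives two examples.

\section{Preliminaries and prerequisites}\label{SecPrelim}

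We begin with the factorization that links quasipolynomials to boundary value problems. For $p(s)=s^{2n}$, $\tau=1$, and $y(t)=t^{n-1}(1-t)^n$, it is the factorization of \cite[Section~4.3]{MBN}.

\begin{proposition}\label{PropFactor}
Let $p$ be a polynomial of degree $N$. Let $y\ne0$ solve $p(d/dt)y=0$ and have zeros of multiplicity at least $a$ at $0$ and at least $b$ at $\tau>0$. Then
\[
p(s)\int_0^\tau y(t)e^{-st}\,dt=P(s)+Q(s)e^{-\tau s}
\]
for some nonzero pair $(P,Q)\in\mathcal P_{N-1-a}\times\mathcal P_{N-1-b}$.
\end{proposition}

\begin{proof}
Integration by parts gives
\[
\int_0^\tau y^{(i)}(t)e^{-st}\,dt=s^i\int_0^\tau y(t)e^{-st}\,dt+\sum_{l<i}s^{i-1-l}\bigl[y^{(l)}(t)e^{-st}\bigr]_0^\tau .
\]
Multiply by the coefficient of $s^i$ in $p$ and sum over $i$. The left-hand sides add up to zero. Only $l\ge a$ contributes at $0$, and only $l\ge b$ contributes at $\tau$, which gives the degrees. The pair is nonzero because the Laplace transform is injective.
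\end{proof}

\subsection{Quasipolynomials and their Wronskians}

The substitution $z=-\tau(s-s_0)$ brings \eqref{Delta} to the form
\begin{equation}\label{Eqf}
f(z)=Q(z)e^z-P(z),\qquad P\in\mathcal P_m,\quad Q\in\mathcal P_n,
\end{equation}
with new polynomials $P$ and $Q$. Put $d=m+n=D-1$ and
\begin{equation}\label{EqW}
W=PQ+PQ'-P'Q,\qquad\text{so that}\qquad f'P-fP'=We^z .
\end{equation}
Given nodes $z_0,\dots,z_d$, we call a nonzero pair $(P,Q)\in\mathcal P_m\times\mathcal P_n$ a \emph{solution} if $f$ vanishes at these nodes. Solutions exist, since there are $d+1$ linear conditions on $d+2$ coefficients. Neither polynomial in a solution is zero, for otherwise the other one would have $d+1$ zeros. Consequently,
\begin{equation}\label{EqDegW}
W\ne0\qquad\text{and}\qquad \deg W=\deg P+\deg Q\le d .
\end{equation}

\subsection{A Rolle-type estimate}

The next proposition is a variant of classical valence bounds \cite{Goodman,Voorhoeve}. We need it with critical points on the boundary, so we include a proof.

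\begin{proposition}\label{PropRolle}
Let $F$ be holomorphic near $\overline{\mathbb D}_\sigma$, nonconstant, and nonzero on the circle $|z|=\sigma$. Let $F'$ have $\nu$ zeros in $\mathbb D_\sigma$ and $\mu$ zeros on the circle. Suppose that, for some $\kappa>0$,
\[
\Real\Bigl(1+\frac{zF''(z)}{F'(z)}\Bigr)\ge\kappa\qquad\text{whenever } |z|=\sigma \text{ and } F'(z)\ne0 .
\]
Then the number $Z$ of zeros of $F$ in $\mathbb D_\sigma$ satisfies $Z\le1+\nu+\mu/2$.
\end{proposition}

\begin{proof}
Write $F'(z)=G(z)\prod_{l=1}^\mu(z-\sigma e^{i\theta_l})$, with $G\neq0$ on the circle. For $z=\sigma e^{i\theta}$,
\[
z-\sigma e^{i\theta_l}=2i\sigma\sin\tfrac{\theta-\theta_l}2\;e^{i(\theta+\theta_l)/2}.
\]
Hence $zF'/F=\lambda(\theta)e^{i\beta(\theta)}$, where $\lambda$ is real and
\[
\beta(\theta)=(1+\mu/2)\theta+\arg G(z)-\arg F(z)+\text{constant}
\]
is smooth on $\mathbb R$. By the argument principle,
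\[
\beta(\theta+2\pi)-\beta(\theta)=2\pi(1+\nu+\mu/2-Z).
\]
Where $F'\ne0$, we have $\beta'=\Real(1+zF''/F')-\Real(zF'/F)$. By continuity, $\beta'\ge\kappa-\lambda\cos\beta$ everywhere. Thus $\beta$ cannot cross a level $\pi/2+k\pi$ downwards. It therefore does not tend to $-\infty$ as $\theta\to+\infty$, and its increment over a period is nonnegative.
\end{proof}

We shall also use two elementary inequalities. For $|z|=\sigma>0$, $|w|\le\rho\le\sigma\le r\le|x|$, and $z\ne w,x$,
\begin{equation}\label{EqElem}
\Real\frac z{z-w}\ge\frac\sigma{\sigma+\rho},\qquad \Real\frac z{z-x}\le\frac\sigma{\sigma+r}.
\end{equation}
The first holds because $\Real\frac1{1-u}\ge\frac1{1+|u|}$ for $|u|\le1$, $u\ne1$. The second follows from the first and the identity $\frac z{z-x}=1-\frac x{x-z}$.

\subsection{Disconjugacy}

We use the following classical reduction to two-point problems; see \cite{Sherman} and \cite[Chapter~3]{Coppel}.

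\begin{proposition}\label{PropTwoPoint}
Let $p$ be a real polynomial of degree $N\ge2$. Suppose that a nonzero real solution of $p(d/dt)y=0$ has $N$ zeros in a compact interval of length $\ell$. Then there are $x\in(0,\ell]$, $k\in\{1,\dots,N-1\}$, and a nonzero solution with zeros of multiplicity at least $N-k$ at $0$ and at least $k$ at $x$.
\end{proposition}

\subsection{The element of $\mathcal U_n$ with a zero of maximal multiplicity}

The space $\mathcal U_n$ is the real solution space of $(d^2/dt^2+1)^{n+1}y=0$. Let
\begin{equation}\label{EqFundamental}
y_n(t)=\frac1{2\pi i}\oint\frac{e^{ts}}{(s^2+1)^{n+1}}\,ds,
\end{equation}
where the contour encloses $\pm i$. This is the element of $\mathcal U_n$ with $y_n(t)\sim t^{2n+1}/(2n+1)!$ at $0$. It factorizes as
\begin{equation}\label{EqBessel}
y_n(t)=\frac{t^{2n+1}}{2^{2n+1}(n!)^2}\int_{-1}^1(1-u^2)^ne^{itu}\,du
=\frac{\sqrt\pi}{2^{n+1/2}\,n!}\,t^{n+1/2}J_{n+1/2}(t).
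\end{equation}
Indeed, integration by parts shows that the middle expression lies in $\mathcal U_n$, and it has the same behavior at $0$ as $y_n$. The last equality is Poisson's integral \cite[\S10.9]{NIST}. The integral is a multiple of $e^{-it}M(n+1,2n+2,2it)$, where $M$ is Kummer's function.

\section{Statement of the main results}\label{SecMain}

Fix $m,n\in\mathbb N$, $d=m+n$, and radii $0<\rho<r$. For $k\in\mathbb N$, consider the condition
\begin{equation}\tag{$\mathrm C_k$}
\frac{d\,r}{r+\rho}-r>k-1 .
\end{equation}

\begin{theorem}\label{ThmCluster}
Let $z_0,\dots,z_d\in\overline{\mathbb D}_\rho$, and assume $(\mathrm C_m)$ or $(\mathrm C_n)$.
\begin{enumerate}
\item[(a)] The solution $(P,Q)$ is unique up to a constant factor. The polynomials $P$ and $Q$ are coprime, of degrees exactly $m$ and $n$.
\item[(b)] The nodes are the only roots of $Q(z)e^z-P(z)$ in $\overline{\mathbb D}_r$.
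\item[(c)] All $d$ zeros of $W$ lie in $\overline{\mathbb D}_\rho$.
\item[(d)] Under $(\mathrm C_m)$, $P$ has no zero in $\overline{\mathbb D}_r$. Under $(\mathrm C_n)$, the same is true of $Q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorRoots}
\begin{enumerate}
\item[(a)] Any $D$ points in a closed disc of radius $D/(12\tau)$ are roots of a nonzero quasipolynomial \eqref{Delta}, unique up to a factor. It has no other root in the concentric closed disc of radius $D/(4\tau)$.
\item[(b)] Let $p$ be a real polynomial of degree $N\ge2$ whose roots lie in a closed disc of radius $R>0$. Then every nonzero real solution of $p(d/dt)y=0$ has at most $N-1$ zeros in any interval of length $(N-1)/(12R)$.
\end{enumerate}
\end{corollary}

For comparison, the P\'olya--Szeg\H o bound \cite[Part Three, Problem~206.2]{PS} excludes $D+1$ roots only in discs of radius less than $\pi/\tau$, whatever the value of $D$.

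\begin{theorem}\label{ThmInterp}
Let $z_0,\dots,z_d\in\overline{\mathbb D}_\rho$, and assume both $(\mathrm C_m)$ and $(\mathrm C_n)$. Then $P/Q$ interpolates $e^z$ at the nodes. For $\rho\le\sigma<r_1<r$ and $|z|\le\sigma$, we have $P(z)/Q(z)=e^{z-E(z)}$ with
\begin{equation}\label{EqError}
|E(z)|\le2\sigma\Bigl(1+\frac d{r-r_1}\Bigr)\theta^d,\qquad \theta=\frac{r_1(\sigma+\rho)}{r_1^2+\sigma\rho}<1 .
\end{equation}
In particular, let $R_n$ be the interpolant of type $(n,n)$ at any $2n+1$ nodes of modulus at most $(3-2\sqrt2)n$. Then $R_n$ has no zeros or poles in $|z|\le(\sqrt2-1)n$. For every $c<\sqrt2-1$,
\[
\sup_{|z|\le cn}\bigl|e^{-z}R_n(z)-1\bigr|\longrightarrow0
\]
at a geometric rate, uniformly in the nodes.
\end{theorem}

Nondiagonal sequences are covered too. If $\max(m,n)\le\lambda d$ with $\frac12\le\lambda<1$, both conditions hold for
\begin{equation}\label{EqRay}
\rho=(1-\sqrt\lambda)^2d,\qquad r=\sqrt\lambda\,(1-\sqrt\lambda)\,d,
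\end{equation}
because then $dr/(r+\rho)-r=\lambda d$.

\begin{theorem}\label{ThmLength}
For every $n\in\mathbb N$, the critical length of $\mathcal U_n$ is $j_{n+1/2}$. That is, a nonzero element of $\mathcal U_n$ has at most $2n+1$ zeros in any compact interval shorter than $j_{n+1/2}$, while $y_n$ has $2n+2$ zeros in $[0,j_{n+1/2}]$.
\end{theorem}

\section{Proof of the main results}\label{SecProof}

Sections~\ref{SecAdm} and~\ref{SecCont} prove Theorem~\ref{ThmCluster}, and Section~\ref{SecCons} derives its consequences. Sections~\ref{SecHankel} and~\ref{SecConcl} prove Theorem~\ref{ThmLength}.

\subsection{Admissible pairs}\label{SecAdm}

Throughout this subsection we assume $(\mathrm C_m)$.

\begin{definition}
A pair $(P,Q)$ is \emph{admissible} if $\deg P=m$, $\deg Q=n$, all zeros of $W$ lie in $\overline{\mathbb D}_\rho$, and $P$ has no zero in $\mathbb D_r$.
\end{definition}

The next two lemmas show that the zeros cannot reach the boundaries of these regions. Put $F=f/P$. By \eqref{EqW},
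\begin{equation}\label{EqFprime}
F'=\frac{We^z}{P^2}.
\end{equation}

\begin{lemma}\label{LemStieltjes}
Suppose that $\deg P=m\ge1$ and that $W$ has $d$ zeros, all in $\overline{\mathbb D}_{\rho'}$ for some $\rho'\ge0$. Let $x$ be a zero of $P$ of least modulus. If $|x|>\rho'$, then
\begin{equation}\label{EqStieltjes}
\frac{d\,|x|}{|x|+\rho'}-|x|\le m-1 .
\end{equation}
In particular, if $(P,Q)$ is admissible, then $P$ has no zero in $\overline{\mathbb D}_r$.
\end{lemma}

\begin{proof}
Since $-P'(x)Q(x)=W(x)\ne0$, the zero $x$ is simple. The derivative \eqref{EqFprime} has residue zero at $x$, which means
\[
1+\sum_{W(w)=0}\frac1{x-w}=\sum_{P(x')=0,\ x'\ne x}\frac2{x-x'} .
\]
Multiply by $x$ and take real parts. By \eqref{EqElem}, the left-hand side is at least $-|x|+d|x|/(|x|+\rho')$. Each of the $m-1$ terms on the right is at most $1$, because $|x'|\ge|x|$. This proves \eqref{EqStieltjes}. For an admissible pair, $|x|=r$ would contradict $(\mathrm C_m)$. If $m=0$, then $P$ has no zeros at all.
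\end{proof}

\begin{lemma}\label{LemIsolated}
Let $(P,Q)$ be an admissible solution for nodes in the open disc $\mathbb D_\rho$. Then the nodes are the only roots of $f$ in $\overline{\mathbb D}_r$, and the zeros of $W$ lie in $\mathbb D_\rho$. Moreover, $P$ and $Q$ are coprime, and every solution is a constant multiple of $(P,Q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemStieltjes}, $F$ is holomorphic near $\overline{\mathbb D}_r$. From \eqref{EqFprime},
\[
1+\frac{zF''}{F'}=1+z+\sum_{W(w)=0}\frac z{z-w}-2\sum_{P(x)=0}\frac z{z-x}.
\]
Let $|z|=\sigma\in[\rho,r]$ and $W(z)\neq0$. By \eqref{EqElem}, the real part of this expression is at least
\[
\kappa(\sigma)=1-\sigma+\frac{d\sigma}{\sigma+\rho}-\frac{2m\sigma}{\sigma+r}.
\]
Condition $(\mathrm C_m)$ says exactly that $\kappa(r)>0$. To see that $\kappa(\rho)>0$, put $u=\rho/(\rho+r)<1/2$. Then $(\mathrm C_m)$ reads $m<d(1-u)-r+1$. Since $2ur\ge\rho$,
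\[
2mu<2u(1-u)d-2ur+2u\le\frac d2-\rho+1,
\]
which is the required inequality.

Apply Proposition~\ref{PropRolle} on a circle of radius slightly larger than $r$ on which $F\ne0$. There $\nu=d$ and $\mu=0$, so $F$ has at most $d+1$ zeros in $\overline{\mathbb D}_r$. These must be the nodes. In particular, $F\ne0$ on $|z|=\rho$.

Now apply Proposition~\ref{PropRolle} on $|z|=\rho$. If $W$ has $\mu$ zeros on this circle, we obtain $d+1\le1+(d-\mu)+\mu/2$. Hence $\mu=0$.

A common zero of $P$ and $Q$ would be a zero of $W$, so it would lie in $\mathbb D_\rho$, where $P\ne0$. Thus $P$ and $Q$ are coprime. If $(\tilde P,\tilde Q)$ is another solution, with quasipolynomial $\tilde f$, then
\[
Q\tilde P-\tilde QP=\tilde Qf-Q\tilde f .
\]
The left-hand side is in $\mathcal P_d$ and vanishes at $d+1$ nodes, so it is zero. Coprimality and the exact degrees give $(\tilde P,\tilde Q)=c\,(P,Q)$ for a constant $c$.
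\end{proof}

\subsection{Continuation from the root of maximal multiplicity}\label{SecCont}

\begin{proof}[Proof of Theorem~\ref{ThmCluster}]
The substitution $(P,Q)\mapsto(Q(-z),P(-z))$ exchanges $m$ and $n$. It replaces $f(z)$ by $-e^zf(-z)$ and $W(z)$ by $W(-z)$. It is therefore enough to argue under $(\mathrm C_m)$.

Suppose first that the nodes lie in the open disc $\mathbb D_\rho$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which the nodes $tz_0,\dots,tz_d$ have an admissible solution. The interpolation conditions say that the divided differences $f[tz_0,\dots,tz_i]$ vanish for $0\le i\le d$. They form a linear system that depends continuously on $t$.

\emph{The set $\mathcal T$ contains $0$.} Take any solution for $t=0$, so that $f=O(z^{d+1})$. By \eqref{EqW}, $W=O(z^d)$. By \eqref{EqDegW}, $W$ is a nonzero multiple of $z^d$, and the degrees of $P$ and $Q$ are exact. If $P(0)=0$, then \eqref{EqW} would give $W=O(z^{d+1})$, which is impossible. Lemma~\ref{LemStieltjes} with $\rho'=0$ now shows that every zero of $P$ has modulus at least $d-m+1$. This exceeds $r$ by $(\mathrm C_m)$.

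\emph{The set $\mathcal T$ is open in $[0,1]$.} At $t\in\mathcal T$, the linear system has a one-dimensional kernel by Lemma~\ref{LemIsolated}. A solution can therefore be chosen continuously near $t$. The degrees remain exact. At $t$, the zeros of $W$ lie in $\mathbb D_\rho$ and those of $P$ lie outside $\overline{\mathbb D}_r$. Both properties persist nearby.

\emph{The set $\mathcal T$ is closed.} Let $t_i\to t$ with $t_i\in\mathcal T$, and normalize the coefficient vectors of the admissible solutions $(P_i,Q_i)$. Along a subsequence, they converge to a solution $(P,Q)$ at $t$, and $W_i\to W\ne0$. Each $W_i$ is a constant $c_i$ times a monic polynomial of degree $d$ with zeros in $\overline{\mathbb D}_\rho$. These monic polynomials form a bounded family, so $\lim c_i\ne0$. Thus $\deg W=d$, and \eqref{EqDegW} gives $\deg P=m$ and $\deg Q=n$. By continuity of zeros, $(P,Q)$ is admissible.

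Hence $1\in\mathcal T$, and Lemmas~\ref{LemStieltjes} and~\ref{LemIsolated} give all the assertions. For nodes in the closed disc, apply this with each radius slightly larger than $\rho$. This is allowed because $(\mathrm C_m)$ is a strict inequality.
\end{proof}

\subsection{Root counts and the interpolation error}\label{SecCons}

\begin{proof}[Proof of Corollary~\ref{CorRoots}]
For $\rho=D/12$ and $r=D/4$,
\[
\frac{dr}{r+\rho}-r=\frac d2-\frac14>\min(m,n)-1 .
\]
Part (a) follows from Theorem~\ref{ThmCluster} with $z=-\tau(s-s_0)$, where $s_0$ is the center of the disc.

Suppose that (b) fails. Propositions~\ref{PropTwoPoint} and~\ref{PropFactor} give a nonzero quasipolynomial \eqref{Delta} with $\tau\le(N-1)/(12R)$, $m=k-1$, and $n=N-k-1$, which vanishes at all $N$ roots of $p$. Here $D=N-1$ and $R\le D/(12\tau)$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmInterp}]
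By Theorem~\ref{ThmCluster}, $P$ and $Q$ have no zero in $\overline{\mathbb D}_r$. So $P/Q$ is a genuine interpolant, and $e^zQ/P$ has a holomorphic logarithm $E$ on this disc with $E(z_0)=0$. Its derivative is
\[
E'=1+\frac{Q'}Q-\frac{P'}P=\frac W{PQ}.
\]
The first expression gives $|E'|\le1+d/(r-r_1)$ on $|z|=r_1$. The second shows that $E'$ has $d$ zeros in $\overline{\mathbb D}_\rho$. Divide $E'$ by the Blaschke factors $r_1(z-w)/(r_1^2-\bar wz)$ of these zeros. Each factor has modulus $1$ on $|z|=r_1$ and modulus at most $\theta$ on $\overline{\mathbb D}_\sigma$. The maximum principle yields
\[
|E'(z)|\le\Bigl(1+\frac d{r-r_1}\Bigr)\theta^d,\qquad |z|\le\sigma .
\]
Integrating from $z_0$ proves \eqref{EqError}. The inequality $\theta<1$ is equivalent to $(r_1-\sigma)(r_1-\rho)>0$.

For $m=n$, take $\lambda=1/2$ in \eqref{EqRay}. This gives $\rho=(3-2\sqrt2)n$ and $r=(\sqrt2-1)n$. Choose $\sigma\ge\max(cn,\rho)$ and $r_1$ as fixed multiples of $n$. Then $\theta$ does not depend on $n$, and \eqref{EqError} is $O(n\theta^{2n})$.
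\end{proof}

\subsection{Hankel determinants and their crossing direction}\label{SecHankel}

We turn to $\mathcal U_n$, whose dimension is $N=2n+2$. Put $H_0=1$ and
\[
H_k(x)=\det\bigl(y_n^{(i+l)}(x)\bigr)_{0\le i,l<k}.
\]
The elements of $\mathcal U_n$ with a zero of multiplicity at least $N-k$ at $0$ are spanned by $y_n,\dots,y_n^{(k-1)}$. Hence a nonzero one has a zero of multiplicity at least $k$ at $x$ if and only if $H_k(x)=0$.

Sylvester's determinant identity gives $H_{k+1}H_{k-1}=H_kH_k''-(H_k')^2$. Starting from $H_1\sim x^{N-1}/(N-1)!$, induction shows that $H_k\sim c_kx^{k(N-k)}$ at $0$, with $c_k\ne0$, for $k\le N$. Therefore, for $1\le k\le n$,
\begin{equation}\label{EqInitialSign}
\frac{H_{k+1}H_{k-1}}{H_k^2}\sim-\frac{k(N-k)}{x^2}\qquad\text{as } x\to0^+ .
\end{equation}

By \eqref{EqFundamental}, $H_k(x)$ is the Hankel determinant of the real linear functional on polynomials
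\[
\mathcal L_x(\varphi)=\frac1{2\pi i}\oint\frac{\varphi(s)e^{xs}}{(s^2+1)^{n+1}}\,ds .
\]
The contour integral of the derivative of $\varphi(s)e^{xs}(s^2+1)^{-n}$ is zero, so
\begin{equation}\label{EqPearson}
\mathcal L_x\Bigl((s^2+1)\varphi'+\bigl(x(s^2+1)-2ns\bigr)\varphi\Bigr)=0 .
\end{equation}

Fix $k\in\{1,\dots,n\}$ and introduce the operators
\[
A\varphi=(s^2+1)\varphi''-2ns\varphi',\qquad T\varphi=(s^2+1)\varphi'-ks\varphi .
\]
Both map $\mathcal P_k$ into itself. We have $As^i=\lambda_is^i+i(i-1)s^{i-2}$, where
\[
\lambda_i=-i(2n+1-i),\qquad \lambda_{i-1}-\lambda_i=2(n+1-i)>0\quad(1\le i\le k).
\]

\begin{lemma}\label{LemEigen}
If $x\in\mathbb R\setminus\{0\}$ and $\lambda$ is a real eigenvalue of $A+xT$ on $\mathcal P_k$, then $\lambda>\lambda_k$.
\end{lemma}

\begin{proof}
We work with real polynomials. Since $k\le n$, the formula
\[
\langle\varphi,\psi\rangle=\int_{\mathbb R}\frac{\varphi(s)\psi(s)}{(1+s^2)^{n+1}}\,ds
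\]
defines an inner product on $\mathcal P_k$. Let $q_0,\dots,q_k$ be the monic orthogonal polynomials. The polynomial $q_i$ has the parity of $i$.

Integrate by parts. The boundary terms are $O(|s|^{2k-2n-1})$, so they vanish. We find that $A$ is symmetric on $\mathcal P_k$, and hence $Aq_i=\lambda_iq_i$. We also find
\[
\langle T\varphi,\psi\rangle=\bigl\langle\varphi,\,-(s^2+1)\psi'+(2n-k)s\psi\bigr\rangle,\qquad \varphi\in\mathcal P_k,\ \psi\in\mathcal P_{k-1}.
\]
It follows that $Tq_i$ is orthogonal to $\mathcal P_{i-2}$ and that
\[
\langle Tq_i,q_{i-1}\rangle=(2n+1-k-i)\langle q_i,q_i\rangle>0\qquad(1\le i\le k).
\]
By parity, $Tq_i$ has no component along $q_i$. Reading off the leading coefficient, we obtain
\[
Tq_i=-(k-i)\,q_{i+1}+\gamma_i\,q_{i-1},\qquad \gamma_1,\dots,\gamma_k>0,
\]
where the first term is absent for $i=k$ and the second for $i=0$.

Define a second inner product by $(q_i,q_l)=\nu_i\delta_{il}$, with $\nu_0=1$ and $(k-i)\nu_{i+1}=\gamma_{i+1}\nu_i$. For this inner product, $A$ is symmetric and $T$ is skew-symmetric. A real eigenvector $\varphi$ of $A+xT$ thus satisfies
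\[
\lambda(\varphi,\varphi)=(A\varphi,\varphi)\ge\lambda_k(\varphi,\varphi).
\]
Equality would make $\varphi$ a multiple of $q_k$ and force $xTq_k=0$. But $Tq_k=\gamma_kq_{k-1}\ne0$.
\end{proof}

\begin{lemma}\label{LemCrossing}
Let $1\le k\le n$ and $x>0$. If $H_{k+1}(x)=0$ and $H_k(x)H_{k-1}(x)\ne0$, then
\[
\Bigl(\frac{H_{k+1}H_{k-1}}{H_k^2}\Bigr)'(x)<0 .
\]
\end{lemma}

\begin{proof}
Near $x$, the functional has unique monic orthogonal polynomials $\varphi$ of degree $k$ and $\psi$ of degree $k-1$. They depend smoothly on $x$, and
\[
h_k:=\mathcal L_x(\varphi^2)=\frac{H_{k+1}}{H_k},\qquad h_{k-1}:=\mathcal L_x(\psi^2)=\frac{H_k}{H_{k-1}} .
\]
At the point $x$ we have $h_k=0$, so $\varphi$ is orthogonal to all of $\mathcal P_k$. Since $H_k(x)\ne0$, it spans the radical of the bilinear form $\mathcal L_x(\chi_1\chi_2)$ on $\mathcal P_k$.

\emph{Step 1: $\varphi$ is an eigenvector.} Apply \eqref{EqPearson} to $\chi_1'\chi_2$. This gives
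\[
\mathcal L_x\bigl(\chi_2\,(A+xT)\chi_1\bigr)=-\mathcal L_x\bigl((s^2+1)\chi_1'\chi_2'+kxs\chi_1\chi_2\bigr),
\]
which is symmetric in $\chi_1$ and $\chi_2$. Hence $A+xT$ preserves the radical, and $(A+xT)\varphi=\lambda\varphi$ for a real number $\lambda$.

\emph{Step 2: a positive coefficient.} Write $\varphi=s^k-bs^{k-1}+\cdots$. Modulo $\mathcal P_{k-2}$,
\[
A\varphi\equiv\lambda_k\varphi-2(n+1-k)\,b\,s^{k-1},\qquad T\varphi\equiv b\varphi+cs^{k-1}
\]
for some real $c$. Here $\mathcal P_{-1}=\{0\}$. Comparing coefficients in the eigenvalue equation yields
\[
\lambda=\lambda_k+xb,\qquad xc=2(n+1-k)\,b .
\]
Lemma~\ref{LemEigen} gives $b>0$, and so $c>0$.

\emph{Step 3: the derivative.} Differentiating $\mathcal L_x$ in $x$ multiplies its argument by $s$. Also $\partial_x\varphi\in\mathcal P_{k-1}$. Therefore, at the point $x$,
\[
h_k'=\mathcal L_x(s\varphi^2)=\mathcal L_x(s^{k+1}\varphi).
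\]
Now apply \eqref{EqPearson} to $\varphi\psi$, and discard every term that is $\varphi$ times an element of $\mathcal P_k$. What remains is
\[
0=\mathcal L_x(\psi\,T\varphi)+x\,\mathcal L_x(s^{k+1}\varphi)=c\,h_{k-1}+x\,h_k' .
\]
Since $h_k(x)=0$, we conclude that $(h_k/h_{k-1})'(x)=-c/x<0$. This is the assertion, because $h_k/h_{k-1}=H_{k+1}H_{k-1}/H_k^2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{ThmLength}}\label{SecConcl}

\begin{proof}[Proof of Theorem~\ref{ThmLength}]
By \eqref{EqBessel}, the first positive zero of $H_1=y_n$ is $j_{n+1/2}$. So $y_n$ has $2n+2$ zeros in $[0,j_{n+1/2}]$.

Let $x_0$ be the least positive zero of the product $H_1\cdots H_{n+1}$. Let $k\in\{0,\dots,n\}$ be the least index with $H_{k+1}(x_0)=0$, and suppose that $k\ge1$. The function $H_{k+1}H_{k-1}/H_k^2$ has no zeros or poles in $(0,x_0)$, so it is negative there by \eqref{EqInitialSign}. It vanishes at $x_0$, and its derivative at $x_0$ is therefore nonnegative. This contradicts Lemma~\ref{LemCrossing}. Hence $k=0$ and $x_0=j_{n+1/2}$.

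Suppose now that a nonzero element of $\mathcal U_n$ has $N$ zeros in a compact interval of length $\ell<j_{n+1/2}$. Proposition~\ref{PropTwoPoint} gives a nonzero element with multiplicities at least $N-k$ at $0$ and $k$ at some $x\in(0,\ell]$. The reflection $t\mapsto x-t$ preserves $\mathcal U_n$ and exchanges $k$ with $N-k$, so we may assume $k\le n+1$. Then $H_k(x)=0$ with $0<x<x_0$, which is impossible.
\end{proof}

\section{Further remarks on the size of the discs}\label{SecFurther}

The linear order of the radii above is optimal. For Theorem~\ref{ThmInterp}, take the nodes $2\pi il$ with $|l|\le n$. The interpolant is then the constant $1$, so convergence fails for $c=2\pi$, as noted in \cite{CW}.

For the root counts, recall that $j_\nu=\nu+O(\nu^{1/3})$ \cite[\S10.21]{NIST}. In the variable $z=2it$, the function $e^{it}y_n(t)$ has the form \eqref{Eqf} with both degrees equal to $n$, so $D=2n+1$. It has $D+1$ roots in a closed disc of radius $j_{n+1/2}\sim D/2$. The constant $1/12$ in Corollary~\ref{CorRoots}(a) therefore cannot be replaced by any number larger than $1/2$. Theorem~\ref{ThmLength} shows the same for part (b).

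When one of the polynomials is constant, Theorem~\ref{ThmCluster} is asymptotically sharp. For degrees $(0,2n)$, let $r$ decrease to $\rho$ in $(\mathrm C_0)$. This excludes $2n+2$ roots in every disc of radius less than $n+1$. On the other hand, apply Proposition~\ref{PropFactor} to $p(s)=(s^2+1)^{n+1}$, $y=y_n$, and $\tau=j_{n+1/2}$. It produces a quasipolynomial of these degrees with roots of multiplicity $n+1$ at both points $z=\pm ij_{n+1/2}$.

We do not claim that the constants $3-2\sqrt2$ and $1/12$ are optimal.

\section{Illustrative examples}\label{SecExamples}

\subsection{An explicit error bound}

Take $m=n\ge1$ and any $2n+1$ nodes in $|z|\le n/6$. Condition $(\mathrm C_n)$ holds with $\rho=n/6$ and $r=n/2$. Choose $\sigma=n/6$ and $r_1=0.45\,n$, for which $\theta^2<0.43$. Theorem~\ref{ThmInterp} gives
\[
R_n(z)=e^{z-E(z)},\qquad |E(z)|\le14\,n\,(0.43)^n\qquad\text{for }|z|\le n/6 .
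\]
The relative error is thus exponentially small on the whole disc that contains the nodes, however they are arranged.

\subsection{Switchings for a resonant chain of oscillators}

Consider $(d^2/dt^2+\omega^2)^{n+1}y=u$ with $\omega>0$ and $|u|\le1$. By the maximum principle, a time-optimal control is the sign of $t\mapsto v(\omega t)$ for some nonzero $v\in\mathcal U_n$. By Theorem~\ref{ThmLength}, it switches at most $2n+1$ times whenever the transfer time is less than $j_{n+1/2}/\omega$. For $n=1,2,3$, this threshold is about $4.49/\omega$, $5.76/\omega$, and $6.99/\omega$. Factoring the operator into second-order ones guarantees only $\pi/\omega$.

\section{Concluding remarks}

The constraint that a root of maximal multiplicity places on the rest of the spectrum survives when the root is spread over a disc of radius proportional to the degree. This gives convergence of rational interpolants of the exponential for linearly growing nodes. For the spaces $\mathcal U_n$, the zero of maximal multiplicity is exactly extremal, which proves the conjectured value of the critical length. The best constants for arbitrary complex clusters remain to be determined.

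\begin{thebibliography}{99}\small

\bibitem{BSW} L.~Baratchart, E.~B.~Saff, and F.~Wielonsky. Rational interpolation of the exponential function. \emph{Canad. J. Math.}, 47, 1995.

\bibitem{CMP04} J.~M.~Carnicer, E.~Mainar, and J.~M.~Pe\~na. Critical length for design purposes and extended Chebyshev spaces. \emph{Constr. Approx.}, 20, 2004.

\bibitem{CMP17} J.~M.~Carnicer, E.~Mainar, and J.~M.~Pe\~na. Critical lengths of cycloidal spaces are zeros of Bessel functions. \emph{Calcolo}, 54, 2017.

\bibitem{CMP23} J.~M.~Carnicer, E.~Mainar, and J.~M.~Pe\~na. Spherical Bessel functions and critical lengths. \emph{Ramanujan J.}, 60, 2023.

\bibitem{CDHI} A.~F.~Celsus, A.~Dea\~no, D.~Huybrechs, and A.~Iserles. The kissing polynomials and their Hankel determinants. \emph{Trans. Math. Appl.}, 6, 2022.

\bibitem{CW} T.~Claeys and F.~Wielonsky. On sequences of rational interpolants of the exponential function with unbounded interpolation points. \emph{J. Approx. Theory}, 171, 2013.

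\bibitem{Coppel} W.~A.~Coppel. \emph{Disconjugacy}. Lecture Notes in Mathematics 220, Springer, 1971.

\bibitem{Goodman} A.~W.~Goodman. On the Schwarz--Christoffel transformation and $p$-valent functions. \emph{Trans. Amer. Math. Soc.}, 68, 1950.

\bibitem{KR} O.~Kounchev and H.~Render. Preprint on the $3\times3$ Hankel determinant of spherical Bessel functions and the conjecture of Carnicer, Mainar, and Pe\~na (cited from memory; not used in any proof).

\bibitem{Magnus} A.~P.~Magnus. Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials. \emph{J. Comput. Appl. Math.}, 57, 1995.

\bibitem{MBN} G.~Mazanti, I.~Boussaada, and S.-I.~Niculescu. Multiplicity-induced-dominancy for delay-differential equations of retarded type. \emph{J. Differential Equations}, 286, 2021.

\bibitem{Novak} J.~Novak. On the complex asymptotics of the HCIZ and BGW integrals. arXiv:2006.04304.

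\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{PS} G.~P\'olya and G.~Szeg\H o. \emph{Problems and Theorems in Analysis I}. Springer, 1998.

\bibitem{Sherman} T.~L.~Sherman. Properties of solutions of $n$-th order linear differential equations. \emph{Pacific J. Math.}, 15, 1965.

\bibitem{Szego} G.~Szeg\H o. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{Turbiner} A.~V.~Turbiner. Quasi-exactly-solvable problems and $sl(2)$ algebra. \emph{Comm. Math. Phys.}, 118, 1988.

\bibitem{Voorhoeve} M.~Voorhoeve. On the oscillation of exponential polynomials. \emph{Math. Z.}, 151, 1976.

\bibitem{Wie} F.~Wielonsky. Riemann--Hilbert analysis and uniform convergence of rational interpolants to the exponential function. \emph{J. Approx. Theory}, 131, 2004.

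\bibitem{Wynn} P.~Wynn. On the zeros of certain confluent hypergeometric functions. \emph{Proc. Amer. Math. Soc.}, 40, 1973.

\end{thebibliography}

\end{document}
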